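# AN EXACT CONTINUUM EQUATION FOR TILTED INTERFACES IN QUENCHED DISORDERED MEDIA

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the continuum limit of the imbibition model of Buldyrev *et al.* at depinning, rigorously and from its microscopic rules. The result holds at every density $q$ of blocked cells above the directed percolation threshold, where depinning occurs at a nonzero tilt $s_c(q)$. The limit is the first-order equation $\partial_t h=u\,[\partial_x h-s_c+\sigma\xi(x,h)]_+$. Its noise $\xi$ is quenched and its characteristics are coalescing Brownian motions. It determines the joint law of the heights at any finite set of positions and times in the critical window. At threshold the height is half-normal and the square width is asymptotic to $(1-2/\pi)\sigma^2ut$. We also prove that lateral growth produces a positive fraction of this width, an effect previously seen in simulations of the untilted model.

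## 1 Introduction

A fluid that invades a porous sheet is stopped by connected paths of obstacles. The directed percolation depinning (DPD) models of Tang and Leschhorn (TL) [1] and of Buldyrev *et al.* [2] reduce this mechanism to simple lattice rules. A long-standing problem is to find the continuum equation that such rules produce near the depinning transition.

Braunstein, Buceta, Díaz-Sánchez and Giovambattista [3] addressed this problem in two ways. They split the growth of the square width into a local and a lateral part, and found numerically that the lateral part roughens the critical interface. They also expanded the step functions of the TL rule to first order, and obtained an equation in which the quenched noise is coupled to the slope.

In this work we replace both steps by theorems, for the Buldyrev *et al.* model at its tilted depinning points. Theorem 1 identifies the continuum limit. Theorem 2 gives the exact asymptotic width and a lower bound on the lateral contribution. To our knowledge, no scaling limit of the dynamics at depinning has been established before for a DPD model. The untilted threshold and the TL update rule are not covered.

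In Sec. 2 we discuss earlier equations. In Sec. 3 we define the model. In Sec. 4 we study the paths that block the interface, and in Sec. 5 the speed at which it overruns them. In Sec. 6 we derive the continuum equation. In Sec. 7 we treat the width, and Sec. 8 is a summary.

## 2 Phenomenological equations for depinning

The usual description of the DPD class is the quenched Kardar-Parisi-Zhang equation. Recent mappings and simulations support it at zero tilt [4]. Tang, Kardar and Dhar [5] observed that the threshold depends on the tilt, and argued that a term linear in the slope governs a tilted interface. In $1+1$ dimensions they predicted roughness exponent $1/2$, dynamic exponent $1$, correlation length exponent $2$ and velocity exponent $1$. Solvable avalanche models have been placed in this class [6,7]. On the rigorous side, positive velocity up to the threshold is known for a Lipschitz interface model [8].

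The equation proposed in [3,9] reads, in lattice units,

$$\partial_th=G+\tfrac12c_1(1+G)\,\partial_x^2h+4c_1^2(1-G)(\partial_xh)^2+\eta .\tag{1}$$

Here $c_1>0$, and $G(x,h)$ equals 1 in active cells and 0 in blocked ones. The thermal noise $\eta$ vanishes when nothing grows. Read as a continuum equation, (1) has no pinned phase.

**Proposition 1.** *For any positive density of active cells, almost surely Eq. (1) with $\eta=0$ has no stationary solution $h\in W^{2,1}_{\rm loc}(\mathbb R)$ with $h(x)=sx+o(|x|)$, whatever the tilt $s$.*

*Proof.* Stationarity gives $h''\le0$. A concave function with the same asymptotic slope in both directions is affine. Then $G+4c_1^2(1-G)s^2=0$ along a line. This requires $s=0$ and an infinite blocked row, which has probability zero. ∎

A correct equation must therefore be obtained without truncating the rules.

## 3 Growth mechanisms for the Buldyrev *et al.* model

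Each cell of $\mathbb Z^2$ is independently active with probability $p$ or blocked with probability $q=1-p$, where $0<q<1$. We call this configuration the medium. Let $o_x(y)$ be the largest $y'\le y$ such that $(x,y')$ is active.

Every column has a Poisson clock of rate one, which is the infinite-lattice form of random sequential updating. When the clock of column $x$ rings,

$$h_x\to\max\{h_x,\ o_x(h_x+1),\ o_x(h_{x-1}),\ o_x(h_{x+1})\}.\tag{2}$$

This is the rule of Sec. 6 of [3]. A move is *local* if $h_x\ge\max(h_{x-1},h_{x+1})$ just before it. Otherwise it is a *contact* (lateral) move. Heights equal to $-\infty$ are allowed.

A *wetting path* starts at some point $(x,h_x(0))$. From $(x,y)$ it may step to $(x,o_x(y+1))$ when column $x$ rings, or to $(x\pm1,o_{x\pm1}(y))$ when column $x\pm1$ rings. It may also wait. By (2), $h_x(t)$ is the greatest height of a wetting path in column $x$ at time $t$. In particular the dynamics is monotone in the initial profile.

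Crossing $R$ columns takes $R$ successive rings. Hence, for $R\ge2t$,

$$P(\text{a path in column }x\text{ at time }t\text{ has visited }x+R\text{ or }x-R)\le2e^{-cR}.\tag{3}$$

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $O_P(1)$ for tight quantities, and "w.h.p." for "with probability tending to one".

A *run* is a maximal vertical interval of blocked cells. Two sets in adjacent columns *touch* if they contain cells whose heights differ by at most one. A *chain* is a sequence of runs, one in each column of an interval, in which consecutive runs touch. A point is *below* a chain if it is lower than every cell of the run in its column.

**Lemma 1.** *(a) Two chains whose order is reversed between two columns share a run in between.*

*(b) A wetting path below a chain stays below it as long as it remains in the columns of the chain.*

*Proof.* (a) Let $A<B$ be runs in one column and $A'<B'$ runs in the next. If $A$ touches $B'$ and $B$ touches $A'$, then

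$$\min B'\le\max A+1\le\min B-1\le\max A',$$

which is impossible.

(b) Let $A$ and $A'$ be the runs of the chain in adjacent columns $x$ and $x'$, and let $y<\min A$. Then $o_x(y+1)<\min A$. Also $y\le\min A-1\le\max A'$, so $o_{x'}(y)<\min A'$. ∎

## 4 Scaling properties of the blocking chains

This section adapts the theory of supercritical oriented percolation to chains. The methods of Lemmas 2 and 3 are those of Durrett [10] and Kuczek [11]. Lemmas 4 and 5 are analogues of results of Sarkar and Sun [12]. We give proofs because those papers treat a different lattice.

The *cluster* of a set of cells in column $n$ is the union of the chains that start in column $n+1$ and touch the set. A cell *survives* if its cluster is infinite. This depends only on the columns to its right.

Let $\theta$ be the survival probability and $q_c=\inf\{q:\theta>0\}$. Comparison with oriented site percolation gives $q_c<1$. Counting paths with five possible steps gives $q_c\ge1/5$. The numerical value quoted in [3] is $0.469$. **From now on $q>q_c$.**

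The *edge* from $(x,a)$ is defined as follows. We set $e_x=a$, and for $n>x$ we let $e_n$ be the greatest height in column $n$ of the cluster of $\{x\}\times(-\infty,a]$. Its upward steps are dominated by geometric variables. It is also dominated by the edge restarted from any $(n,e_n)$. By the subadditive ergodic theorem, as in [10], $e_n/n$ converges almost surely to a constant $s_c=s_c(q)$, which is also the limit of $Ee_n/n$.

We shall use one consequence of planarity:

$$\text{if the cluster of }(n,e_n)\text{ reaches column }m,\text{ its top there is }e_m.\tag{4}$$

Indeed, a chain from a lower cell that ends above this cluster either touches $(n,e_n)$ itself or meets the cluster, by Lemma 1(a).

**Lemma 2.** *We have $s_c>0$. For the edge from the origin, $P(e_m\le0)\le Ce^{-cm}$. The probability that the cluster of a cell reaches distance $m$ and is finite is at most $Ce^{-cm}$.*

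*Proof.* **Positivity.** Take $q'\in(q_c,q)$. Let $e^-$ be the lower edge of the cluster of $\{0\}\times[0,\infty)$. When the origin survives, $e_n\ge e_n^-$ for all $n$. By symmetry $s_c(q')\ge0$.

Now raise the density from $q'$ to $q$ in the columns $1,\dots,n$, one at a time. Suppose that, before column $k$ is changed, the cluster occupies a set $A$ in that column, with top $y$. The change adds $y+1$ to $A$ with probability at least $q-q'$.

The final edge is a maximum over starting cells in column $k$. Adding $y+1$ to $A$ therefore gains at least as much as adding it to $(-\infty,y]$. The latter gain has mean one, by translation invariance. Thus $s_c(q)\ge s_c(q')+q-q'>0$.

**Chains in tubes.** Fix $\varepsilon>0$ and let $\ell\to\infty$. Consider a chain from the half-line to $(\ell,e_\ell)$. It lies under the edge. Read backwards, it lies above the lower edge of the leftward cluster issued from its last run, and that run has length $o(\ell)$ w.h.p.

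Apply the law of large numbers to $e$ and to its rotation by $\pi$, starting the latter from height $s_c\ell-\varepsilon\ell/2$ in column $\ell$. It follows that w.h.p. the chain lies in the tube $|y-s_cx|\le\varepsilon\ell$.

**Renormalization.** Place sites $(i,j)$, with $i+j$ even, at the points $(i\ell,js_c\ell/2)$. Call a site good if each of the two lines of slope $\pm s_c$ through it is followed, within distance $s_c\ell/20$, by a chain over the columns $[(i-\frac12)\ell,(i+1)\ell]$.

The rising chain of $(i,j)$ meets the falling chain of $(i+1,j+1)$ within $\ell/20$ of column $(i+\frac34)\ell$. The two chains of $(i+1,j+1)$ meet later, within $\ell/20$ of column $(i+1)\ell$. The same holds with up and down exchanged. Hence an oriented path of good sites yields a chain.

Good sites are finitely dependent, and their density tends to one as $\ell\to\infty$. They therefore dominate an independent field of density as close to one as we wish [13]. For such a field, the edge reached from a half-line advances at positive speed, except with exponentially small probability [10, §11]. This gives $P(e_m\le0)\le Ce^{-cm}$.

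**Finite clusters.** Suppose the cluster of the origin reaches column $m-1$ but not column $m$. The chains that realize $e_m$ and $e_m^-$ avoid this cluster, so they pass below and above it respectively. Their last runs do not touch it. Hence $e_m<e_m^-$, so $e_m\le0$ or $e_m^-\ge0$. Summing these probabilities finishes the proof. ∎

The *break columns* $n_0<n_1<\cdots$ of an edge are those $n$ for which $(n,e_n)$ survives. By (4), there is an infinite chain $\Lambda$ that starts from the half-line and passes through the break points $(n_k,e_{n_k})$. For $k\ge1$, the $k$-th *piece* is the medium in the columns $n_{k-1}+1,\dots,n_k$, seen from the preceding break point. We write $(\Delta n,\Delta e)$ for its displacement.

**Lemma 3.** *The pieces are i.i.d. The width of a piece and the vertical ranges of $e$ and $\Lambda$ over it have all moments. The same moment bounds hold for the stretch before $n_0$. Moreover,*

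$$s_c=\frac{E\Delta e}{E\Delta n},\qquad \sigma^2:=\frac{E(\Delta e-s_c\Delta n)^2}{E\Delta n}\in(0,\infty).\tag{5}$$

*Proof.* Suppose $(m,e_m)$ survives. By (4), an earlier point $(k,e_k)$ survives exactly when its cluster reaches column $m$. So $\{n_j=m\}$ is the intersection of an event in the columns up to $m$ with the survival of $(m,e_m)$. The medium to the right of each break point thus has the law $P(\,\cdot\mid\text{the origin survives})$, independently of the past. This proves the first claim.

To find a break column, test the current edge point. If its cluster dies, test the edge point in the column where it died, and continue. Each test succeeds with probability $\theta$, and failures have exponential tails by Lemma 2. Hence widths have exponential tails.

In coordinates centred at the start of a piece, consider the event

$$\mathcal G_m=\{\text{width}\le m,\ e_m>0,\ \text{every run meeting }[0,m]\times[-4m^2,4m^2]\text{ has fewer than }m\text{ cells}\}.$$

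It fails with probability at most $Ce^{-cm}$. On $\mathcal G_m$ a chain in this box moves by at most $m$ per column. So $|e_k|\le m^2$ for $k\le m$, and $\Lambda$ stays within $3m^2$ of height zero over the piece. This gives all moments.

Finally, the displacements $(1,0)$ and $(1,1)$ both have positive probability, so $\sigma>0$. ∎

By Donsker's theorem, the rescaled edge

$$X_N(y)=\frac{e_{\lfloor Ny\rfloor}-s_cNy}{\sigma\sqrt N}$$

converges to a standard Brownian motion, and $\Lambda$ has the same limit. By the Doob and Rosenthal inequalities, for every $k\ge1$,

$$P(\Lambda\text{ deviates by more than }y\text{ from its line of slope }s_c\text{ within }R\text{ columns})\le C_kR^ky^{-2k}.\tag{6}$$

**Lemma 4.** *Finitely many rescaled edges, whose rescaled starting points converge, converge jointly to coalescing Brownian motions.*

*Proof.* Let $(X^i)$ be a subsequential limit. Fix $y$ and restart each edge at column $\lfloor Ny\rfloor$. The restarted edge dominates the original one and has the same limiting law. The two limits therefore coincide. This has three consequences.

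- Each $X^i$ is a Brownian motion in the joint filtration, since the increments of a restarted edge are independent of the earlier columns.
- No difference $X^i-X^j$ changes sign, since restarted edges are ordered. Being a continuous martingale, the difference stays at zero once it gets there.
- Suppose the rescaled distance between two edges exceeds $2\eta$. Restrict each restarted edge to chains in a tube of half-width $\eta$ about its line. The restricted edges are independent, and they agree with the true ones at break columns until one of the chains $\Lambda$ leaves its tube. Over a length $\delta$, this has limiting probability $O(e^{-\eta^2/2\delta})$. Hence the bracket $\langle X^i,X^j\rangle$ does not grow while the paths are apart.

These properties characterize coalescing Brownian motions. ∎

We also need edges to merge exactly on the lattice.

**Lemma 5.** *The edges from $(0,0)$ and $(0,d)$ have a common break point, and they coincide beyond it. If $M$ is its column, then $M/d^2$ is tight, uniformly in $d\ge1$.*

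*Proof.* Call a column a joint break if it is a break column of both edges. By the Harris inequality, any two cells both survive with probability at least $\theta^2$. The proof of Lemma 3 therefore applies to joint breaks. The distances between the edges at successive joint breaks form a Markov chain absorbed at zero. The widths and vertical ranges of its steps have all moments, uniformly in the state. The first joint break occurs at a column $O_P(1)$, with distance $d+O_P(1)$.

Start now from a joint break at distance $d$. The corresponding law $P_d$ satisfies $P_d\le\theta^{-2}P$. Let $\nu$ be the first joint break after column $Kd^2$, and let $D$ be the distance there.

Under $P$, the distance at column $\lfloor Kd^2\rfloor$, divided by $d$, has mean one. By Lemma 4 it converges, as $d\to\infty$, to a Brownian motion of variance $2\sigma^2$ started at 1, absorbed at 0 and evaluated at time $K$. The square root of this limit has mean tending to zero as $K\to\infty$. The overshoot to column $\nu$ is bounded by the largest of $Kd^2+1$ steps, which is $o(d)$ in mean. We can thus fix $K$ and $d_*$ such that

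$$E_d\sqrt D\le\tfrac12\sqrt d,\qquad E_d\nu\le2Kd^2\qquad(d>d_*).$$

Iterate this step, obtaining distances $d=D_0,D_1,\dots$, and stop when $D_k\le d_*$. Up to that moment $2^k\sqrt{D_k}$ is a supermartingale. With probability at least $1-1/b$ we therefore have $D_k\le b^24^{-k}d$ throughout. On this event the expected number of columns used is at most $Cb^4d^2$.

From a distance $d\le d_*$, the edges merge in one step if, in the next column, the cells $0,\dots,d$ are blocked, the cell $d+1$ is active, and the cell $d$ survives. This has probability at least $q^{d_*+1}p\theta$. The Markov chain is thus absorbed almost surely. From the finitely many states $d\le d_*$, the absorption column is tight. ∎

## 5 The speed of lateral growth

Let $z=(n,b)$ and $z'=(n',b')$ with $n'<n$. Run the dynamics in the columns $n',\dots,n$ only, starting from $h_n=b$ and $h=-\infty$ elsewhere. Let $T(z,z')$ be the first time at which $h_{n'}\ge b'$, and let $\bar T(z,z')$ be its mean given the medium. Monotonicity and the strong Markov property give, for cells ordered from right to left,

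$$\bar T(z,z'')\le\bar T(z,z')+\bar T(z',z'').\tag{7}$$

Given the medium, this dynamics is a finite Markov chain whose final state is deterministic. So $T$ is either infinite almost surely or has finite mean.

In the second case we use Lemma 1 of Aldous [14]. It states that if no transition increases the expected remaining hitting time, then $\operatorname{Var}T/ET$ is at most the largest decrease. Here the decreases are nonnegative by monotonicity. Each transition has rate one, so the decreases available from any state add up to one. Hence

$$\operatorname{Var}(T\mid\text{medium})\le\bar T.\tag{8}$$

For an edge and $j\ge1$, let $z_j=(n_j,e_{n_j}+1)$. This cell is active, because it lies just above a run.

**Lemma 6.** *There is a constant $u=u(q)\in(0,1]$ such that, almost surely,*

$$\max_{1\le i<j\le k}\Big|\bar T(z_j,z_i)-\frac{n_j-n_i}{u}\Big|=o(k).$$

*Proof.* We first show that $\bar T(z_2,z_1)$ is integrable. Use coordinates in which $z_1=(0,1)$ and $z_2=(\ell,e_\ell+1)$, and assume $\mathcal G_m$. After one sweep of $\ell-1$ successive rings, the columns $1,\dots,\ell$ all have height at least $-2m^2$.

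We claim that, while $h_1\le0$, one of these columns has height at most $m^2$ and is able to grow. Suppose not. Then $(1,h_1+1)$ is blocked. Its run $A_1$ touches the lower half-line, so $\max A_1\le e_1\le m^2$. Since column 1 cannot grow, $A_1$ contains every height in $(h_1,h_2]$. Hence $h_2\le m^2$, and column 2 cannot grow either.

Continuing in this way, we obtain runs $A_k$ containing $h_k+1$ and all heights in $(h_k,\max h_{k\pm1}]$. Consecutive runs touch. So $A_\ell$ belongs to the cluster and contains $h_\ell+1>e_\ell$, a contradiction.

It follows that $\sum_k\min(h_k,m^2+1)$ increases at rate at least one until $h_1\ge1$. One further ring then wets $z_1$. Thus $\bar T(z_2,z_1)\le Cm^3$ on $\mathcal G_m$, which gives integrability.

Write $t_{ij}=\bar T(z_j,z_i)$. This is a function of the pieces $i,\dots,j$, and it is subadditive by (7). Kingman's theorem gives $t_{1k}/k\to\gamma=\inf_mEt_{1,1+m}/m$. Therefore, uniformly in $i<j\le k$,

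$$t_{ij}\ge t_{1j}-t_{1i}=\gamma(j-i)+o(k).$$

Conversely, cut the pieces into consecutive blocks of $m$. The ergodic theorem gives

$$t_{ij}\le(j-i)\,Et_{1,1+m}/m+o(k),$$

again uniformly. Let $m\to\infty$ and set $u=E\Delta n/\gamma$. Every column crossed costs one ring, so $\gamma\ge E\Delta n$ and $u\le1$. ∎

A source far above $\Lambda$ has extra height to spend, and might be expected to travel faster. The next lemma shows that a surplus of order $\sqrt N$ gives no advantage. This is what makes the limit exact.

**Lemma 7.** *Let $e$ and $e'$ be the edges from $(x,a)$ and $(x,a')$, with $0<a'-a\le C\sqrt N$. Let $z_i$ and $z'_j$ be cells of these edges as above, chosen as functions of the medium, with $n_i<n_j'\le x+CN$. For every $\delta>0$, w.h.p.*

$$T(z_j',z_i)\ge\frac{n_j'-n_i}{u}-\delta N .$$

*Proof.* By Lemma 5, the two edges have a common break point in a column $M>n'_j$ with $(M-x)/N=O_P(1)$. Let $z_*$ be the cell above it. Apply (7), and then Lemma 6 to each edge:

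$$\bar T(z'_j,z_i)\ge\bar T(z_*,z_i)-\bar T(z_*,z'_j)=\frac{M-n_i}{u}-\frac{M-n_j'}{u}+o(N).$$

The error term is $o(N)$ in probability. Now use (8) and Chebyshev's inequality. ∎

## 6 Stochastic differential equation for the Buldyrev *et al.* model

Consider the equation

$$\partial_tH=[\partial_xH+\xi(x,H)]_+,\qquad H(x,0)=\varphi(x),\tag{9}$$

where $[r]_+=\max(r,0)$. Suppose first that $\xi$ is smooth, and let $X^{x,a}$ solve $dX/dy=-\xi(y,X)$ with $X(x)=a$. Label these curves in increasing order, and let $Z(x,t)$ be the label of the curve through $(x,H(x,t))$.

Then (9) becomes $\partial_tZ=[\partial_xZ]_+$. Its viscosity solution is the maximum of $Z(\cdot,0)$ over $[x,x+t]$. In terms of heights,

$$H(x,t)=\inf\{a\in\mathbb Q:\ X^{x,a}(y)>\varphi(y)\ \text{for all }y\in[x,x+t]\}.\tag{10}$$

For a noise that is white in $x$ and uncorrelated between different heights, the curves $X^{x,a}$ are Arratia's coalescing Brownian motions [15]. We take (10), with these curves, as the definition of the solution of (9).

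**Theorem 1.** *Let $q>q_c$, let $\varphi$ be continuous, and start the model from*

$$h_x(0)=\big\lfloor s_cx+\sigma\sqrt N\varphi(x/N)\big\rfloor .$$

*For integers $x_N$ with $x_N/N\to x$, and for $t>0$, put*

$$H_N(x,t)=\frac{h_{x_N}(Nt/u)-s_cx_N}{\sigma\sqrt N}.$$

*As $N\to\infty$, any finite family of these variables converges in law to the corresponding values of the solution (10).*

*Proof.* Fix a rational $a>\varphi(x)$ and put $a_N=\lfloor s_cx_N+\sigma\sqrt Na\rfloor$. Let $e$, $\Lambda$ and $X_N$ be the edge from $(x_N,a_N)$, its chain and its rescaling. Define

$$\mu_N(t)=\min_{x\le y\le x+t}\big(X_N(y)-\varphi(y)\big).$$

We show that, for each small $\delta>0$, both of the following implications hold w.h.p.:

(i) if $\mu_N(t-\delta)<-\delta$, then $H_N(x,t)>a-\delta$;

(ii) if $\mu_N(t+\delta)>\delta$, then $H_N(x,t)<a+\delta$.

**Proof of (i).** All pieces in the window have size $o(\sqrt N)$ w.h.p. So there is a break column $n_j\le x_N+N(t-\delta/2)$, with $j\ge2$, whose cell $z_j$ is wet at time zero. By Lemma 6 and (8), $z_1$ is wet by time $N(t-\delta/3)/u$. The cell $z_1$ is at distance $O_P(1)$ from $(x_N,a_N)$. After a further time $O_P(1)$, we have $h_{x_N}\ge a_N-O_P(1)$.

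**Proof of (ii).** We first close the barrier on the left. Put $r=\lfloor N^{1/4}\rfloor$. Let $\Lambda^-$ be the chain of the leftward edge from $(x_N+r,a_N)$, which rises to the left with slope $s_c$. W.h.p. it is above $\Lambda$ at column $x_N+\lfloor r/4\rfloor$ and below $\Lambda$ at column $x_N+\lfloor3r/4\rfloor$.

By Lemma 1(a), we can splice the two into a doubly infinite chain $V$, equal to $\Lambda^-$ on the left and to $\Lambda$ on the right. In column $x_N$ it lies under height $a_N+2s_cr$.

Put $R=\lceil2Nt/u\rceil$. W.h.p. the initial profile is below $V$ in all columns from $x_N-R$ to $N(x+t+\delta)$. On the right this is the hypothesis of (ii). On the left it follows from $a>\varphi(x)$ and from the linear rise of $\Lambda^-$.

Suppose $H_N(x,t)\ge a+\delta$. Then some wetting path is above $V$ in column $x_N$ at time $Nt/u$. By Lemma 1(b) it has never been below $V$. By (3) we may assume that it stays within $R$ columns of $x_N$. It therefore starts to the right of $N(x+t+\delta)$.

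Given $\varepsilon>0$, let $e'$ be the edge from $(x_N,a_N+\lceil K\sqrt N\rceil)$. Choose $K$ so that, with probability at least $1-\varepsilon$, its chain $\Lambda'$ is above the initial profile on $(x_N,x_N+R]$. Let $n_i$ be the first break column of $e$ after $x_N+r$. Let $n_j'$ be the first break column of $e'$ after $x_N+N(t+\delta/2)$.

Until its first visit to column $n_i$, the path is below $\Lambda'$. Consider its portion between that visit and its last earlier visit to column $n_j'$. This portion stays between the two columns and starts below $z'_j$. It ends on an active cell above $V$, hence at or above $z_i$. By monotonicity,

$$T(z'_j,z_i)\le Nt/u .$$

But $n_j'-n_i=N(t+\delta/2)+o(N)$, so Lemma 7 shows that this event has vanishing probability. Letting $\varepsilon\to0$ proves (ii).

**Passage to the limit.** Apply (i) and (ii) at finitely many points, use Lemma 4, and let $\delta\to0$. It remains to check that $\min_{[x,x+t]}(X^{x,a}-\varphi)$ has no atom at zero. The minimum over $[x,x+\varepsilon]$ is positive with probability tending to one as $\varepsilon\to0$. The minimum over $[x+\varepsilon,x+t]$ contains an independent Gaussian summand, so it has no atoms.

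The joint distribution functions therefore converge to those of (10). The variables are tight, because $H_N\ge\varphi(x)-o(1)$ and because (ii) applies with probability close to one when $a$ is large. ∎

In the original units, Eq. (9) is

$$\partial_th=u\,[\partial_xh-s_c+\sigma\xi(x,h)]_+ .\tag{11}$$

The noise and the slope are coupled, as anticipated in [3], but the coupling is through the positive part. The Laplacian, the quadratic term and the thermal noise of (1) are all absent. The randomness of the clocks survives only through the constant $u$.

The tilt $s_c$ is indeed the depinning threshold. For a straight initial profile of tilt $0\le s<s_c$, a sufficiently high chain $V$ lies above the whole profile and pins it forever. For $s>s_c$, every edge eventually falls below the profile, and Lemma 6 gives $h_0(t)\to\infty$.

Inside the critical window, a tilt $s=s_c+\sigma f/\sqrt N$ corresponds to $\varphi(x)=fx$. Then $H(0,t)$ has the law of $\max_{y\le t}(B_y+fy)$, where $B$ is a standard Brownian motion. With $\Phi$ the normal distribution function,

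$$P(H(0,t)\le a)=\Phi\Big(\frac{a-ft}{\sqrt t}\Big)-e^{2fa}\,\Phi\Big(\frac{-a-ft}{\sqrt t}\Big),\qquad a>0.\tag{12}$$

Now let $t\to\infty$ in this limit law and return to the original units. For $f<0$ the interface stops after an exponentially distributed advance of mean $\sigma^2/[2(s_c-s)]$. For $f>0$ it moves with velocity $u(s-s_c)$. The crossover length is $\sigma^2/(s-s_c)^2$. The limit thus has the exponents predicted in [5], and it also gives the scaling functions.

## 7 Does lateral growth roughen the interface?

We now start from the critical profile $h_x(0)=\lfloor s_cx\rfloor$. Let $m(t)=Eh_0(t)$ and $w^2(t)=\operatorname{Var}h_0(t)$, with averages over the medium and the clocks. Since $E[h_0-m]=0$, the motion of $m$ contributes nothing to $w^2$. Hence

$$w^2(t)=E\sum_{\text{moves of }h_0\text{ at times }s\le t}\Big[\big(h_0(s)-m(s)\big)^2-\big(h_0(s^-)-m(s)\big)^2\Big]=I_{\rm loc}(t)+I_{\rm con}(t).$$

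The two terms collect the local and the contact moves. They are the time integrals of the two contributions defined in [3], with the squared jumps included so that the sum is exact.

**Theorem 2.** *Let $q>q_c$ and let $Z$ be a standard normal variable. Then $h_0(t)/(\sigma\sqrt{ut})$ converges to $|Z|$, in law and in all moments. In particular,*

$$m(t)\sim\sigma\sqrt{2ut/\pi},\qquad w^2(t)\sim(1-2/\pi)\,\sigma^2ut .$$

*The contact contribution satisfies*

$$\liminf_{t\to\infty}\frac{I_{\rm con}(t)}{w^2(t)}\ge1-\kappa p^2>\frac14,\qquad \kappa=\frac{P(|Z|>\sqrt{2/\pi})}{1-2/\pi}<1.17 .$$

*Proof.* Convergence in law is Theorem 1 with $\varphi=0$ and $N=ut$.

For the moments, let $y=\lambda\sqrt t$ with $\lambda,t\ge1$, and let $R=\lceil2t+y\rceil$. Start a chain $\Lambda$ in column $-R-1$, at height $y$ above the initial profile. By (6), it stays within $y/2$ of its line up to column $R$, except with probability $C_k\lambda^{-k}$. Lemma 1(b) and (3) then give

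$$P\big(h_x(t)-h_x(0)>2\lambda\sqrt t\big)\le C_k\lambda^{-k},\qquad x=0,\pm1,\tag{13}$$

for every $k$. All moments therefore converge.

Next let $S_y$ be the first time at which $\max(h_0+1,h_{-1},h_1)\ge y$. Up to that time, rule (2) has consulted no cell $(0,y')$ with $y'\ge y$. So $S_y$ is independent of those cells.

A local move into a cell $(0,y)$ at time $s$ contributes $2y-1-2m(s)$ to $I_{\rm loc}$. For $y\ge2$, it requires $s\ge S_{y-1}$. It also requires both $(0,y-1)$ and $(0,y)$ to be active, because every move ends on an active cell. Each cell is entered at most once and $m$ is nondecreasing, so

$$I_{\rm loc}(t)\le1+2p^2\sum_{y\ge2}E\Big[\big(y-m(S_{y-1})\big)_+;\ S_{y-1}\le t\Big].$$

Put $y=a\sigma\sqrt{ut}$ and $b=\sqrt{2/\pi}$. Theorem 1, applied jointly to the columns $-1,0,1$, shows that $S_{y-1}/t$ converges in law to $a^2/Z^2$. Also $m(rt)/(\sigma\sqrt{ut})\to b\sqrt r$, uniformly for $r\in[0,1]$. The bound (13) justifies dominated convergence, and we obtain

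$$\limsup_{t\to\infty}\frac{I_{\rm loc}(t)}{\sigma^2ut}\le2p^2\int_0^\infty E\Big[a\Big(1-\frac b{|Z|}\Big)_+;\ a\le|Z|\Big]da=p^2E\big[|Z|(|Z|-b)_+\big].$$

Integration by parts shows that the last expectation equals $P(|Z|>b)=0.4249\ldots$. Dividing by $1-2/\pi=0.3633\ldots$ gives $\limsup I_{\rm loc}/w^2\le\kappa p^2$. Finally, $q>q_c\ge1/5$ gives $\kappa p^2<1.17\times0.64<3/4$. ∎

The lower bound exceeds one half whenever $p\le0.65$, and it tends to one as $p\to0$. If the numerical value $q_c\approx0.469$ is accepted, lateral growth produces at least two thirds of the square width at every tilted depinning point.

## 8 Summary

The growth rule of the Buldyrev *et al.* model has an exact continuum limit at each of its tilted depinning points. The limit is Eq. (11), understood through (10). Its three coefficients are defined from the microscopic model by Eq. (5) and Lemma 6. Unlike the truncated equation (1), it has both a pinned and a moving phase. At threshold it gives the full height distribution and the asymptotic width, and it yields a proof that lateral growth roughens the interface.

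Two cases remain outside these results. At the untilted threshold $q=q_c$ the blocking chains are critical, and the renewal structure of Sec. 4 is lost. In the TL rule, a growth attempt can be diverted to a lower neighbour, so the height is not a maximum over wetting paths and Sec. 5 does not apply as it stands.

## References

[1] L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992).

[2] S. V. Buldyrev *et al.*, Phys. Rev. A **45**, R8313 (1992).

[3] L. A. Braunstein, R. C. Buceta, A. Díaz-Sánchez and N. Giovambattista, *A review of growing interfaces in quenched disordered media*, arXiv:cond-mat/9907036.

[4] G. Mukerjee, J. A. Bonachela, M. A. Muñoz and K. J. Wiese, *Depinning in the quenched Kardar-Parisi-Zhang class I*, arXiv:2207.08341.

[5] L.-H. Tang, M. Kardar and D. Dhar, Phys. Rev. Lett. **74**, 920 (1995); arXiv:cond-mat/9409002.

[6] S. Maslov and Y.-C. Zhang, Phys. Rev. Lett. **75**, 1550 (1995).

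[7] A. M. Povolotsky, V. B. Priezzhev and C.-K. Hu, *Transition from KPZ to tilted interface critical behavior in a solvable asymmetric avalanche model*, arXiv:cond-mat/0305052.

[8] T. Bodineau and A. Teixeira, Commun. Math. Phys. **334**, 843 (2015).

[9] L. A. Braunstein *et al.*, Phys. Rev. E **62**, 3920 (2000); arXiv:cond-mat/9908343.

[10] R. Durrett, Ann. Probab. **12**, 999 (1984).

[11] T. Kuczek, Ann. Probab. **17**, 1322 (1989).

[12] A. Sarkar and R. Sun, *Brownian web in the scaling limit of supercritical oriented percolation in dimension 1+1*, arXiv:1108.1258.

[13] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[14] D. J. Aldous, *Weak concentration for first passage percolation times on graphs and general increasing set-valued processes*, arXiv:1604.06418.

[15] R. Arratia, Ph.D. thesis, University of Wisconsin (1979); see also E. Schertzer, R. Sun and J. M. Swart, arXiv:1506.00724.
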